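\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[skip=10pt plus1pt]{parskip}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\titleformat{\paragraph}[runin]{\bfseries}{}{0pt}{}[.]
\setenumerate{align=left}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathbf{C}}
\newcommand{\cR}{\mathbf{R}}
\newcommand{\cKOrd}{\mathbf{KOrd}}
\newcommand{\cInd}{\mathbf{Ind}}
\newcommand{\op}{\mathrm{op}}
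\newcommand{\hD}{\mathcal{D}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\Sbar}{\overline{\mathcal{S}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uset}{{\uparrow}}
\newcommand{\dset}{{\downarrow}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{On duality and completeness for polyadic spaces\\ over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper examines how the duality theory and the model theory of coherent logic depend on the base category. We extend the duality of van Gool and Marquès between hyperdoctrines and open polyadic spaces from bases with pushouts to all small bases, both for Priestley spaces and for compact ordered spaces. We then determine how far the completeness theorem extends. Over an arbitrary base it holds for theories of size at most $\aleph_1$, over a base with weak pushouts it holds up to size $\aleph_2$, and both bounds are optimal in ZFC. It holds in every size under a finiteness condition on the polyadic space. As a by-product, we obtain a non-degenerate topos which is generated by coherent objects and has no points.
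\end{abstract}

\section{Introduction}

Our purpose in this paper is to free the duality between hyperdoctrines and \emph{polyadic spaces} from all hypotheses on the base category, and to find out how much of the associated model theory survives.

We first recall the objects involved. A coherent hyperdoctrine over a category $\cC$ assigns to each object $n$ a distributive lattice, whose elements play the role of formulas about a tuple of shape $n$. Arrows act by substitution, and the left adjoints of substitutions express existential quantification. The Priestley duals of these lattices are the spaces of types of the theory. Developing an announcement of Joyal \cite{Joyal}, van Gool and Marquès proved that, when $\cC$ has pushouts, this gives a dual equivalence between coherent hyperdoctrines and open polyadic Priestley spaces \cite[Thm.~4.12]{GM}. They went on to show that every type is realized in a model carried by an ind-object of $\cC$ \cite[Thm.~7.2]{GM}.

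The topological notion makes sense over any small category, and it is defined in that generality in \cite[Rem.~4.13]{GM}. The dual algebras, however, are described there only when $\cC$ has \emph{finite jointly weak} (fjw) pushouts, that is, when each span has finitely many cocones through which all the others factor. Our first main result, Theorem~\ref{thm:duality}, is a duality valid over \emph{every} small base. The Beck--Chevalley equation is replaced by a compactness condition involving all the cocones on a span at once. This condition reduces to the known equations in the known cases, and in general no first-order axioms can replace it (Example~\ref{exa:group}). The same proof covers compact ordered spaces, whose duals are $[0,1]$-valued hyperdoctrines.

Our second main result concerns completeness (Theorems~\ref{thm:completeness} and~\ref{thm:sharp}). Call the size of a theory the total number of its formulas and of the arrows of its base. Completeness holds over any base up to size $\aleph_1$, and can fail in size $\aleph_2$. Over a base with fjw pushouts it holds up to size $\aleph_2$, and can fail in size $\aleph_3$. The latter failure occurs for a Boolean hyperdoctrine over a base with weak pushouts. Thus, if only the uniqueness clause is dropped from the definition of a pushout, hyperdoctrines are still defined by the usual equations, but a consistent one need not have a model. We also give a condition on the polyadic space, over any base, which ensures completeness in all sizes. In particular, this proves a criterion stated without proof in \cite[Rem.~6.6]{GM}. Our condition is sufficient; we do not claim that it is necessary.

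We now indicate what is owed to earlier work. The separation of the duality into an openness part and an interpolation part is taken from \cite{GM}. The passage to compact ordered spaces by means of \cite{Abb,AR} is due to Marquès; it is carried out in his thesis \cite{MarThesis}, which we know through the accounts in \cite[Rem.~4.10]{GM} and \cite{MarTACL}. Over bases without pushouts, the omitting types theorem of \cite[Sec.~9]{GM} already produces models of countable theories. Abbadini and Guffanti \cite{AG} prove completeness under a different weakening of the hypotheses, in which contexts have finite products and one only has the quantifiers and equalities attached to these products. The bounds $\aleph_1$ and $\aleph_2$ for arbitrary bases are the counterparts of known facts on Fraïssé limits \cite{DPSS,KMS}, and the induction by which we gain one cardinal is the one used there and in Goblot's theorem on derived limits \cite{Goblot}. To our knowledge, the duality over an arbitrary base and both halves of the result for weak pushouts are new.

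These questions are related to Deligne's theorem that locally coherent toposes have enough points \cite[VI.9.0]{SGA4}, on whose hypothesis our finiteness condition is modeled. It was conjectured that local finite presentability suffices, see \cite{DLR}. Marquès \cite{MarAtomic} refuted this using the pointless atomic topos of \cite{Makkai}. Corollary~\ref{cor:topos} shows that even a generating family of coherent objects does not suffice.

The paper has two parts. After the preliminaries of Section~\ref{sec:prelim}, we introduce hyperdoctrines over an arbitrary base in Section~\ref{sec:hyp} and prove the duality in Section~\ref{sec:duality}. The second part is model-theoretic. Section~\ref{sec:extension} extends interpolation to ind-objects, Section~\ref{sec:completeness} deduces completeness, and Section~\ref{sec:sharp} shows that the bounds are optimal, using Mitchell's theorem on the cohomological dimension of directed sets.

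\section{Ordered spaces, dualities, and categories}
\label{sec:prelim}

This section fixes notation and lists the standard facts on which we rely. We work in ZFC. Our terminology is that of \cite{GM}, except that $gf$ always means $g\circ f$.

\paragraph{Compact ordered spaces}
We write $\cKOrd$ for the category of compact spaces with a closed partial order, and continuous order-preserving maps. In such a space, $\uset F$ and $\dset F$ are closed whenever $F$ is. A morphism is \emph{bounded} if it maps up-sets onto up-sets, and \emph{lower semi-open} if it maps open up-sets onto open up-sets. We often use that a cofiltered limit of non-empty compact Hausdorff spaces is non-empty.

\paragraph{Two dualities}
Let $V$ be either $2=\{0,1\}$ or $[0,1]$. By a \emph{$V$-space} we mean a Priestley space in the first case and a compact ordered space in the second. Let $L(X)$ be the set of morphisms $X\to V$. With pointwise operations, $L$ is a dual equivalence between $V$-spaces and a variety, whose members we call \emph{$V$-algebras}. For $V=2$ these are the bounded distributive lattices \cite{Priestley}. For $V=[0,1]$ the variety is infinitary, and its operations include $\wedge$, $\vee$, the constants and truncated addition $\oplus$ \cite{Abb,AR}.

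In both cases we have the following \emph{separation property} \cite{Priestley,Nachbin}: if a closed up-set and a closed down-set of $X$ are disjoint, then some $\varphi\in L(X)$ equals $1$ on the first and $0$ on the second. In particular, the sets $\{\varphi>0\}$ form a basis for the open up-sets.

For $0<\varepsilon<1$, we write $\varphi\leq_\varepsilon\psi$ when $\varphi(x)\leq\psi(x)+\varepsilon$ for all $x$. In algebraic terms, this means $\varphi\leq\psi$ if $V=2$, and $\varphi\leq\psi\oplus\varepsilon$ if $V=[0,1]$. We put $\max\emptyset=0$.

\paragraph{Spans and cocones}
A cocone $k$ on a span $(f,g)$ is written as follows, and $d_k$ is called its \emph{vertex}.
\[\begin{tikzcd}
a \ar[r,"g"] \ar[d,"f"'] & c \ar[d,"v_k"]\\
b \ar[r,"u_k"'] & d_k
\end{tikzcd}\]
An \emph{fjw colimit} of a diagram is a finite set of cocones such that every cocone factors through one of them; these are the fc colimits of \cite{Beke}. A \emph{weak pushout} is an fjw colimit of a span consisting of a single cocone.

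Let $\sigma\colon n\to m$ be an arrow. For a covariant functor $\hD$ and $\varphi\in\hD(n)$, we abbreviate $\hD(\sigma)(\varphi)$ to $\sigma\varphi$. For a contravariant functor $\sS$ and $x\in\sS(m)$, we abbreviate $\sS(\sigma)(x)$ to $x\sigma$, or to $x|_n$ when $\sigma$ is clear.

\paragraph{Ind-objects}
Let $\cInd(\cC)$ be the free completion of $\cC$ under filtered colimits, and let $\mu$ be an infinite regular cardinal. An ind-object is \emph{$\mu$-small} if it is the colimit of a diagram in $\cC$ indexed by a directed poset of cardinality less than $\mu$. So the $\aleph_0$-small ind-objects are the objects of $\cC$. We need the following facts.
\begin{enumerate}
\item[(I1)] Every arrow or span in $\cInd(\cC)$ is a directed colimit of arrows or spans in $\cC$ \cite[I.8.8.5]{SGA4}.
\item[(I2)] A cocone on a span of $\mu$-small objects factors through a cocone with $\mu$-small vertex. The colimit of a chain of $\mu$-small objects of length less than $\mu$ is $\mu$-small.
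\item[(I3)] A $\mu^+$-small object is the colimit of a continuous chain of length $\mu$ of $\mu$-small objects.
\end{enumerate}
Fact (I2) holds because every ind-object is a $\mu$-filtered colimit of $\mu$-small ones, these are $\mu$-presentable, and for uncountable $\mu$ they are exactly the $\mu$-presentable ones \cite[Prop.~2.3.11]{MP}. For (I3), write the indexing poset as a continuous increasing union of directed subposets of cardinality less than $\mu$.

A functor $\sS\colon\cC^\op\to\cKOrd$ has an \emph{extension by continuity} $\Sbar\colon\cInd(\cC)^\op\to\cKOrd$, which turns filtered colimits into limits. The points of $\Sbar(X)$ are called \emph{$X$-types}. If $\sS$ sends all arrows to bounded maps, then so does $\Sbar$. This follows from (I1), since cofiltered limits in $\cKOrd$ preserve boundedness \cite[Lem.~6.4]{GM}.

\begin{convention}
From now on, $\cC$ is an arbitrary small category.
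\end{convention}

\section{Hyperdoctrines over an arbitrary base}
\label{sec:hyp}

In this section we define the algebraic side of the duality. Without a pushout, quantification along one leg of a span cannot be transported to a single cocone. We require instead that each instance of the Beck--Chevalley inequality be witnessed by finitely many cocones, where every cocone may come with its own formula.

\begin{definition}\label{dfn:hyp}
Let $\hD$ be a functor from $\cC$ to $V$-algebras satisfying the following two axioms.
\begin{enumerate}
\item[AdjLeft.] For every arrow $\sigma$, the map $\hD(\sigma)$ has a left adjoint $\exists_\sigma$.
\item[Frob.] These adjoints satisfy $\exists_\sigma(\varphi\wedge\sigma\psi)=\exists_\sigma\varphi\wedge\psi$.
\end{enumerate}
A set $K$ of cocones on a span $(f\colon a\to b,\ g\colon a\to c)$ is \emph{exhaustive} if, for every family $(\varphi_k)_{k\in K}$ in $\hD(b)$ and every $0<\varepsilon<1$, there is a finite $F\subseteq K$ such that
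\begin{equation}\label{eq:BC}
g\,\exists_f\bigwedge_{k\in F}\varphi_k\ \leq_\varepsilon\ \bigvee_{k\in F}\exists_{v_k}u_k\varphi_k.
\end{equation}
We call $\hD$ a \emph{$V$-hyperdoctrine} if it also satisfies:
\begin{enumerate}
\item[BC.] For every span in $\cC$, the set of all its cocones is exhaustive.
\end{enumerate}
A \emph{morphism} of $V$-hyperdoctrines is a natural transformation commuting with the maps $\exists_\sigma$. A $2$-hyperdoctrine is also called \emph{coherent}, and \emph{Boolean} if its values are Boolean algebras.
\end{definition}

Any set of cocones that contains an exhaustive set is exhaustive. For finite sets, exhaustiveness is an equation.

\begin{lemma}\label{lem:finite}
A finite set $K$ of cocones on $(f,g)$ is exhaustive if, and only if, for all $\varphi\in\hD(b)$,
\begin{equation}\label{eq:BC-finite}
g\,\exists_f\varphi=\bigvee_{k\in K}\exists_{v_k}u_k\varphi.
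\end{equation}
\end{lemma}

\begin{proof}
The inequality $\geq$ always holds, because $u_k\varphi\leq u_kf\,\exists_f\varphi=v_kg\,\exists_f\varphi$. If $K$ is exhaustive, then the constant family $\varphi_k=\varphi$ gives $\leq_\varepsilon$ for every $\varepsilon$, and hence $\leq$. Conversely, \eqref{eq:BC-finite} applied to $\bigwedge_{k\in K}\varphi_k$ gives \eqref{eq:BC} with $F=K$.
\end{proof}

\section{Duality over an arbitrary base}
\label{sec:duality}

We now show that the hyperdoctrines of Definition~\ref{dfn:hyp} are exactly the duals of the open polyadic spaces of \cite[Dfn.~4.11, Rem.~4.13]{GM}. We begin by recalling the definition of the latter.

\begin{definition}\label{dfn:polyadic}
Let $\sS\colon\cC^\op\to\cKOrd$ be a functor and let $(f\colon a\to b,\ g\colon a\to c)$ be a span. A cocone $k$ \emph{interpolates} a pair $(x,y)\in\sS(b)\times\sS(c)$ if there is $z\in\sS(d_k)$, called an \emph{interpolant}, with $x\leq zu_k$ and $zv_k\leq y$. The span \emph{has interpolation} for $\sS$ if every pair with $xf\leq yg$ is interpolated by some cocone.

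The functor $\sS$ is a \emph{polyadic space} if every span has interpolation and every $\sS(\sigma)$ is bounded. It is \emph{open} if every $\sS(\sigma)$ is lower semi-open, and it is a \emph{polyadic $V$-space} if its values are $V$-spaces. A \emph{morphism} is a natural transformation $\tau\colon\sS_1\to\sS_2$ such that, for all $\sigma\colon n\to m$, $x\in\sS_2(m)$ and $y\in\sS_1(n)$ with $x\sigma\leq\tau_n(y)$, there is $z\in\sS_1(m)$ with $x\leq\tau_m(z)$ and $z\sigma\leq y$.
\end{definition}

\begin{remark}\label{rmk:basic}
Two observations will be used repeatedly. If a cocone interpolates $(x,y)$ and factors through $k$, then $k$ interpolates $(x,y)$. If $k$ interpolates $(x,y)$ and $\sS(v_k)$ is bounded, then the interpolant can be increased so that $zv_k=y$.
\end{remark}

\paragraph{The dual of quantification}
The first ingredient does not involve the base. For $V=2$ it is \cite[Props.~4.7 and~4.9]{GM}; we include a proof that covers both values of $V$.

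\begin{proposition}\label{prop:open}
A morphism $h\colon X\to Y$ of $V$-spaces is lower semi-open if, and only if, $L(h)$ has a left adjoint $\exists_h$ satisfying $\exists_h(\varphi\wedge(\psi\circ h))=\exists_h\varphi\wedge\psi$. In this case $h$ is bounded, and
\begin{equation}\label{eq:exists}
(\exists_h\varphi)(y)=\max\{\varphi(x)\mid h(x)\leq y\}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $h$ is lower semi-open. For $\varphi\in L(X)$, put $\alpha(y)=\max\{\varphi(x)\mid h(x)=y\}$. The set $\{\alpha>r\}=h[\{\varphi>r\}]$ is an open up-set for $r\geq0$, and $\{\alpha\geq r\}=h[\{\varphi\geq r\}]$ is closed for $r>0$. So $\alpha\in L(Y)$. The formula for $\alpha$ shows that $\varphi\mapsto\alpha$ is left adjoint to $L(h)$ and satisfies the required equation.

Now suppose that such a left adjoint exists. The inequality $\geq$ in \eqref{eq:exists} follows from $\varphi\leq(\exists_h\varphi)\circ h$. For the other one, let $r\leq 1$ be strictly greater than the right-hand side. The sets $\uset h[\{\varphi\geq r\}]$ and $\dset y$ are disjoint, so some $\psi\in L(Y)$ separates them. If $V=2$, then $\varphi\leq\psi\circ h$, and if $V=[0,1]$, then $\varphi\leq(\psi\vee r)\circ h$. Either way $(\exists_h\varphi)(y)\leq r$, which proves \eqref{eq:exists}.

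To see that $h$ is bounded, let $h(x)\leq y$. Whenever $\varphi(x)=1$ and $\psi(y)=1$, the function $\exists_h(\varphi\wedge(\psi\circ h))=\exists_h\varphi\wedge\psi$ takes the value $1$ at $y$. By \eqref{eq:exists}, the closed set
\[\{x'\mid h(x')\leq y,\ \varphi(x')=1,\ \psi(h(x'))=1\}\]
is non-empty. These sets form a filtered family, so they have a common point $x'$. The separation property gives $x\leq x'$ and $h(x')=y$. Finally, $h[\{\varphi>0\}]=\{\exists_h\varphi>0\}$ by boundedness and \eqref{eq:exists}, so $h$ is lower semi-open.
\end{proof}

\paragraph{The dual of joint interpolation}
The second ingredient extends \cite[Prop.~4.2]{GM}, in the presence of adjoints, from one square to an arbitrary family of squares.

\begin{proposition}\label{prop:joint}
Consider a family of commutative squares of $V$-spaces, indexed by a set $K$, in which $p$ and all the $t_k$ are lower semi-open.
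\[\begin{tikzcd}
Z_k \ar[r,"t_k"] \ar[d,"s_k"'] & Y \ar[d,"q"]\\
X \ar[r,"p"'] & W
\end{tikzcd}\]
The following are equivalent.
\begin{enumerate}
\item Whenever $p(x)\leq q(y)$, there are $k\in K$ and $z\in Z_k$ with $x\leq s_k(z)$ and $t_k(z)\leq y$.
\item For every family $(\varphi_k)_{k\in K}$ in $L(X)$ and every $0<\varepsilon<1$, there is a finite $F\subseteq K$ with
\[\Big(\exists_p\bigwedge_{k\in F}\varphi_k\Big)\circ q\ \leq_\varepsilon\ \bigvee_{k\in F}\exists_{t_k}(\varphi_k\circ s_k).\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the compact set $\{(x,y)\mid p(x)\leq q(y)\}$. Given $\varphi_k$, we write $\psi_k$ for $\exists_{t_k}(\varphi_k\circ s_k)$.

Assume (1). If $(x,y)\in R$ and $k,z$ are as in (1), then $\varphi_k(x)\leq\varphi_k(s_k(z))\leq\psi_k(y)$ by \eqref{eq:exists}. Hence the open sets $\{(x,y)\mid\varphi_k(x)<\psi_k(y)+\varepsilon\}$ cover $R$. Let $F$ index a finite subcover. Then $\bigwedge_{F}\varphi_k(x)\leq\bigvee_{F}\psi_k(y)+\varepsilon$ on $R$, and taking the maximum over $x$ gives (2).

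Suppose that (1) fails at $(x,y)\in R$. Then, for each $k$, the closed up-set $\uset x$ is disjoint from the closed down-set $\dset s_k[t_k^{-1}(\dset y)]$. Let $\varphi_k$ separate them, so that $\varphi_k(x)=1$ and $\psi_k(y)=0$. For every finite $F$, the left-hand side in (2) equals $1$ at $y$ and the right-hand side equals $0$. So (2) fails.
\end{proof}

Putting the two propositions together gives our first main result.

\begin{theorem}\label{thm:duality}
For every small category $\cC$ and for both values of $V$, the category of $V$-hyperdoctrines over $\cC$ is dually equivalent to the category of open polyadic $V$-spaces over $\cC$.
\end{theorem}

\begin{proof}
Composition with $L$ is a dual equivalence between presheaves of $V$-spaces on $\cC$ and functors from $\cC$ to $V$-algebras. Let $\hD=L\circ\sS$. By Proposition~\ref{prop:open}, $\hD$ satisfies AdjLeft and Frob exactly when all the maps $\sS(\sigma)$ are lower semi-open, and these maps are then bounded. In that case, by Proposition~\ref{prop:joint}, a set $K$ of cocones on $(f,g)$ is exhaustive exactly when each pair with $xf\leq yg$ is interpolated by a member of $K$. So BC holds exactly when every span has interpolation.

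Let $\tau\colon\sS_1\to\sS_2$ be a natural transformation between open polyadic $V$-spaces, and let $\sigma\colon n\to m$. Apply Proposition~\ref{prop:joint} to the single square with $p=\sS_2(\sigma)$, $q=\tau_n$, $s=\tau_m$ and $t=\sS_1(\sigma)$. Condition (1) is the one in Definition~\ref{dfn:polyadic}. By the argument of Lemma~\ref{lem:finite}, condition (2) says that $(\exists_\sigma\varphi)\circ\tau_n=\exists_\sigma(\varphi\circ\tau_m)$ for all $\varphi$. So the two notions of morphism correspond.
\end{proof}

\paragraph{Comparison with the equational case}
Suppose that a span has an fjw pushout $K$. By Remark~\ref{rmk:basic} and the proof above, BC holds for this span exactly when $K$ is exhaustive, that is, when \eqref{eq:BC-finite} holds. For $V=2$ we thus recover \cite[Rem.~4.13]{GM}, and \cite[Thm.~4.12]{GM} when $\cC$ has pushouts. The next proposition shows that the infinitary form of BC is needed whenever no finite set of cocones will do. Ultrapowers are taken sort by sort.

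\begin{proposition}\label{prop:ultra}
All ultrapowers of a coherent hyperdoctrine $\hD$ are coherent hyperdoctrines if, and only if, every span has a finite set of cocones that is exhaustive for $\hD$.
\end{proposition}

\begin{proof}
The condition is sufficient, because the adjunctions, Frob and \eqref{eq:BC-finite} pass to ultrapowers. Suppose that it fails for $(f,g)$. For each finite set $F$ of cocones, Lemma~\ref{lem:finite} gives $\varphi_F$ with $g\,\exists_f\varphi_F\nleq\bigvee_{k\in F}\exists_{v_k}u_k\varphi_F$. Take an ultrafilter on the set of all such $F$ that contains each set $\{F\mid F\supseteq F_0\}$. In the ultrapower, the constant family with value $[(\varphi_F)_F]$ violates \eqref{eq:BC} for every finite set of cocones.
\end{proof}

\begin{example}\label{exa:group}
Let $G$ be an infinite profinite group. View $G$ as a category with a single object $1$, and let $\cC$ be obtained by adjoining an initial object $0$. Let $\sS(0)$ be a point, and let $\sS(1)$ be the Boolean space $G$ with its action by right translations. All the maps $\sS(\sigma)$ are open. A span with an invertible leg has interpolation. The only other span is $1\leftarrow0\to1$. Its cocones are the pairs $(u,v)\in G^2$, and $(u,v)$ interpolates $(x,y)$ exactly when $x^{-1}y=u^{-1}v$. So $\sS$ is an open polyadic Priestley space, but no finite set of cocones interpolates all pairs. By Proposition~\ref{prop:ultra}, the duals of the open polyadic Priestley spaces over $\cC$ do not form an elementary class.
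\end{example}

\section{Extending interpolation to ind-objects}
\label{sec:extension}

The interpolation extension principle \cite[Prop.~6.1]{GM} says that, if $\cC$ has pushouts and $\sS$ is a polyadic space, then every span in $\cInd(\cC)$ has interpolation for $\Sbar$. Its proof uses that pushouts are functorial in the span. In this section we prove two versions of the principle in which no functorial choice of cocones is given in advance.

\begin{definition}\label{dfn:finitary}
Let $\sS$ be a polyadic space over $\cC$. Given a cocone $k$ with vertex $e$ on a diagram in $\cC$, and $w\in\sS(e)$, an \emph{extension} of $(k,w)$ is a pair $(hk,w')$ with $h\colon e\to e'$, $w'\in\sS(e')$ and $w'h=w$. An \emph{$\sS$-cover} of the diagram is a finite set $F$ of cocones such that every $(k,w)$ has an extension whose cocone factors through a member of $F$.

A \emph{fork} is a diagram $a\to b\rightrightarrows c$ whose two composites are equal. We call $\sS$ \emph{finitary} if all spans and all forks have $\sS$-covers.
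\end{definition}

\begin{theorem}\label{thm:extension}
Let $\sS$ be a polyadic space over $\cC$.
\begin{enumerate}
\item If $\cC$ has fjw pushouts, then every span of $\aleph_1$-small ind-objects has interpolation for $\Sbar$.
\item If $\sS$ is finitary, then every span of ind-objects has interpolation for $\Sbar$.
\end{enumerate}
\end{theorem}

For the second part we need covers of larger diagrams.

\begin{lemma}\label{lem:rooted}
If $\sS$ is finitary, then every diagram indexed by a finite poset with a least element has an $\sS$-cover.
\end{lemma}

\begin{proof}
Let $a$ be the object at the least element. We build the diagram starting from $a$ alone, which is covered by its identity. We first add the other objects $b$ one at a time, each with its arrow $a\to b$, and then the remaining arrows one at a time.

Suppose that $F$ is an $\sS$-cover at some stage, and let $k\in F$ have vertex $d_k$ and legs $k_b$. If the next step adds an object $b$, let $\Delta_k$ be the span $d_k\leftarrow a\to b$. If it adds an arrow $\sigma\colon b\to b'$, let $\Delta_k$ be the fork $a\to b\rightrightarrows d_k$ with parallel arrows $k_b$ and $k_{b'}\sigma$. Choose an $\sS$-cover of each $\Delta_k$, and compose its members with $k$ to obtain cocones on the enlarged diagram. These finitely many cocones form an $\sS$-cover. Indeed, take a cocone on the enlarged diagram, with a point of $\sS$ at its vertex. After one extension, its restriction to the previous stage factors through some $k\in F$. This yields a cocone on $\Delta_k$, which after a second extension factors through the chosen cover of $\Delta_k$.
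\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $B\leftarrow A\to C$ be a span of ind-objects, and let $x\in\Sbar(B)$ and $y\in\Sbar(C)$ satisfy $x|_A\leq y|_A$. By (I1), the span is a directed colimit of spans $s_i=(b_i\leftarrow a_i\to c_i)$ in $\cC$, for $i\in I$. Let $x_i$ and $y_i$ be the restrictions of $x$ and $y$ to $b_i$ and $c_i$. It suffices to find a functor $i\mapsto d_i$ from $I$ to $\cC$, cocones $s_i\to d_i$ natural in $i$, and a compatible family of interpolants $z_i\in\sS(d_i)$ for $(x_i,y_i)$. The colimit of these cocones then interpolates $(x,y)$.

(1) By (I3), each of $A$, $B$ and $C$ is the colimit of an $\omega$-chain in $\cC$. Passing to subchains for $B$ and $C$, we may take $I=\omega$. Let $F_i$ be an fjw pushout of $s_i$. For each $k\in F_{i+1}$, the restriction of $k$ to $s_i$ factors through some $k^-\in F_i$; choose $k^-$ and a factorization $r_k\colon d_{k^-}\to d_k$. Let $E_i$ be the space of pairs $(k,z)$ where $k\in F_i$ and $z\in\sS(d_k)$ is an interpolant for $(x_i,y_i)$. It is a finite disjoint union of compact Hausdorff spaces, and it is non-empty by Remark~\ref{rmk:basic}. The maps $(k,z)\mapsto(k^-,zr_k)$ make the $E_i$ into an inverse sequence. A point of its limit provides the required data.

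(2) We may assume that $I$ has a least element and that every $\dset i$ is finite. Indeed, by induction on cardinality we can choose upper bounds for the finite subsets of $I$ in an order-preserving way, and then reindex along this cofinal map.

Let $\square$ be the four-element poset indexing commutative squares, with top element $\top$, and let $\Lambda=\square\setminus\{\top\}$. The spans $s_i$ form a functor $s\colon I\times\Lambda\to\cC$. A \emph{filling} over a down-set $J\subseteq I$ is a functor $t\colon J\times\square\to\cC$ that agrees with $s$ on $J\times\Lambda$. A filling $t$ over $\dset i\setminus\{i\}$ determines, together with $s$, a diagram $\Delta(i,t)$ indexed by $(\dset i\times\square)\setminus\{(i,\top)\}$. Prolonging $t$ to $\dset i$ amounts to choosing a cocone on $\Delta(i,t)$. By Lemma~\ref{lem:rooted}, we can fix an $\sS$-cover $F(i,t)$ of each $\Delta(i,t)$.

Call a filling $t$ over $J$ \emph{admissible} if, for every $j\in J$, the cocone that it chooses at $j$ belongs to $F(j,t|_{\dset j\setminus\{j\}})$. By induction, there are only finitely many admissible fillings over a finite down-set. Let $E_i$ be the space of pairs $(t,z)$ where $t$ is an admissible filling over $\dset i$ and $z\in\sS(t(i,\top))$ is an interpolant for $(x_i,y_i)$. Under restriction, the $E_i$ form an inverse system of compact Hausdorff spaces, and a point of the limit provides the required data. It remains to show that each $E_i$ is non-empty.

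Choose a cocone on $s_i$, with vertex $e$, and an interpolant $w\in\sS(e)$. For a growing down-set $J\subseteq\dset i$, we construct an admissible filling $t$ over $J$ and a cocone with vertex $e$ on the diagram that $s$ and $t$ define on $(\dset i\times\Lambda)\cup(J\times\square)$. For $J=\emptyset$ we use the chosen cocone. Let $j$ be minimal in $\dset i\setminus J$, and let $t'$ be the restriction of $t$ to $\dset j\setminus\{j\}$. Our cocone restricts to one on $\Delta(j,t')$. After replacing our cocone and $w$ by an extension, this restriction factors through a member of $F(j,t')$; the new $w$ is still an interpolant. That member prolongs $t$ to $J\cup\{j\}$, and the factorization supplies the leg of our cocone at the new maximal element $(j,\top)$. When $J$ reaches $\dset i$, restricting $w$ along the leg $t(i,\top)\to e$ gives a point of $E_i$.
\end{proof}

We record two situations in which the second part applies. A \emph{butterfly} is a diagram indexed by the five-element poset in which $a<b_p<c_q$ for all $p,q\in\{1,2\}$. The first case below proves the statement in \cite[Rem.~6.6]{GM}.

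\begin{corollary}\label{cor:finitary}
A polyadic space $\sS$ over $\cC$ is finitary in each of the following cases.
\begin{enumerate}
\item $\cC$ has fjw colimits of butterflies.
\item $\cC$ has fjw pushouts and every $\sS(n)$ is finite.
\end{enumerate}
In particular, if $\cC$ has fjw pushouts and every span in $\cC$ has a cocone, then every span in $\cInd(\cC)$ has a cocone.
\end{corollary}

\begin{proof}
An fjw colimit is an $\sS$-cover. A span has the same cocones as a butterfly with $b_1=b_2=a$. A fork $a\to b\rightrightarrows c$ has the same cocones as the butterfly with $b_1=b_2=c_2=b$ and $c_1=c$, in which the $b_p\to c_1$ are the parallel arrows and the $b_p\to c_2$ are identities. This proves (1).

For (2), consider a fork $a\to b\rightrightarrows c$. Its cocones are the arrows $h$ out of $c$ that coequalize the parallel pair. Since $\sS(c)$ is finite, the union of the images of the maps $\sS(h)$ is attained on a finite set $F$ of such arrows. Let $k\colon c\to e$ be a cocone and let $w\in\sS(e)$. Then $wk=xh$ for some $h\in F$ and some $x$. By Remark~\ref{rmk:basic}, the span $(h,k)$ has a cocone $(u,v)$ with a point $z$ such that $zv=w$. So $(vk,z)$ extends $(k,w)$, and $vk=uh$ factors through $h$.

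The last assertion is Theorem~\ref{thm:extension}(2) for the one-point presheaf.
\end{proof}

\section{Completeness over an arbitrary base}
\label{sec:completeness}

In this section we turn interpolation into models. Interpolation for $\mu$-small spans will suffice for theories of size $\mu^+$. We use the description of models given in \cite[Prop.~5.6]{GM}.

\begin{definition}
Let $\sS$ be an open polyadic space. A \emph{model} of $\sS$ is an ind-object $X$ with a type $\tau\in\Sbar(X)$ satisfying the following condition. For every $\sigma\colon n\to m$ in $\cC$, every $p\colon n\to X$ and every open up-set $U\subseteq\sS(m)$ with $\tau p\in\sS(\sigma)[U]$, there is $q\colon m\to X$ with $q\sigma=p$ and $\tau q\in U$. The model \emph{realizes} $t\in\sS(n)$ if $t=\tau p$ for some $p\colon n\to X$.

For an infinite cardinal $\kappa$, we say that $\sS$ has \emph{size at most $\kappa$} if $\cC$ has at most $\kappa$ arrows and the open up-sets of each $\sS(n)$ have a basis of cardinality at most $\kappa$.
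\end{definition}

When $\sS$ is dual to a coherent hyperdoctrine $\hD$, a model interprets $\varphi\in\hD(n)$ as the set of those $p\colon n\to X$ with $\varphi(\tau p)=1$, and the condition says that $\exists_\sigma$ is interpreted as a direct image. The elements of $\hD(n)$ provide a basis for the open up-sets of $\sS(n)$.

\begin{proposition}\label{prop:step}
Let $\sS$ be a polyadic space and let $\mu$ be an infinite regular cardinal. Suppose that every span of $\mu$-small ind-objects has interpolation for $\Sbar$.
\begin{enumerate}
\item Every span $(n\to m,\ n\to X)$ with $n,m\in\cC$ and $X$ a $\mu^+$-small ind-object has interpolation for $\Sbar$.
\item If $\sS$ is open and of size at most $\mu^+$, then every point of every $\sS(n)$ is realized in a model.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $y\in\sS(m)$ and $x\in\Sbar(X)$ satisfy $y|_n\leq x|_n$. By (I3), $X$ is the colimit of a continuous chain $(X_\alpha)_{\alpha<\mu}$ of $\mu$-small objects. The arrow $n\to X$ factors through a term of the chain, so we may assume that $X_0=n$. Put $X_\mu=X$. We construct a continuous chain $(Y_\alpha)_{\alpha\leq\mu}$, with $Y_\alpha$ $\mu$-small for $\alpha<\mu$, together with natural arrows $X_\alpha\to Y_\alpha$ and types $y_\alpha\in\Sbar(Y_\alpha)$ such that
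\[y_\alpha|_{X_\alpha}\leq x|_{X_\alpha}\qquad\text{and}\qquad y_\alpha\leq y_\beta|_{Y_\alpha}\quad\text{for }\alpha\leq\beta.\]
Start with $Y_0=m$ and $y_0=y$. At a successor step, apply the hypothesis to the span $Y_\alpha\leftarrow X_\alpha\to X_{\alpha+1}$ and the pair $(y_\alpha,x|_{X_{\alpha+1}})$. By (I2) and Remark~\ref{rmk:basic}, the vertex $Y_{\alpha+1}$ can be taken $\mu$-small. At a limit $\lambda\leq\mu$, let $Y_\lambda$ be the colimit. For $\alpha<\lambda$, the closed sets
\[\{w\in\Sbar(Y_\alpha)\mid y_\alpha\leq w\text{ and }w|_{X_\alpha}\leq x|_{X_\alpha}\}\]
are non-empty and form an inverse system. Let $y_\lambda$ be a point of its limit. In the end, $y_\mu$ is an interpolant for $(y,x)$.

(2) We build a continuous chain $(X_\alpha)_{\alpha<\mu^+}$ of $\mu^+$-small objects, with types $\tau_\alpha$ such that $\tau_\beta|_{X_\alpha}=\tau_\alpha$ for $\alpha\leq\beta$. We take for $(X_0,\tau_0)$ the point to be realized, and we take colimits at limit stages, using (I2).

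Fix bases of cardinality at most $\mu^+$. A \emph{request} at stage $\alpha$ is a triple $(\sigma\colon n\to m,\ p\colon n\to X_\alpha,\ U)$ with $U$ basic and $\tau_\alpha p\in\sS(\sigma)[U]$. There are at most $\mu^+$ requests at each stage, and a request persists to all later stages. Fix a surjection $\mu^+\to\mu^+\times\mu^+$ whose value at $\alpha$ has first coordinate at most $\alpha$. Using it, we treat at most one request at each step, in such a way that every request is eventually treated.

To treat $(\sigma,p,U)$ at stage $\alpha$, choose $y\in U$ with $y\sigma=\tau_\alpha p$. By (1), (I2) and Remark~\ref{rmk:basic}, the span $(\sigma,p)$ has a cocone with $\mu^+$-small vertex $X_{\alpha+1}$ and leg $q\colon m\to X_{\alpha+1}$, and a type $\tau_{\alpha+1}$, such that $\tau_{\alpha+1}|_{X_\alpha}=\tau_\alpha$ and $y\leq\tau_{\alpha+1}q$. In particular $\tau_{\alpha+1}q\in U$.

Every arrow from an object of $\cC$ to the colimit of the chain factors through some stage, and it suffices to check the condition on models for basic $U$. So the colimit is a model.
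\end{proof}

\begin{theorem}[Completeness]\label{thm:completeness}
Let $\sS$ be an open polyadic space over a small category $\cC$. Every point of every $\sS(n)$ is realized in a model, provided that one of the following holds.
\begin{enumerate}
\item $\sS$ has size at most $\aleph_1$.
\item $\cC$ has fjw pushouts and $\sS$ has size at most $\aleph_2$.
\item $\sS$ is finitary.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:step} with $\mu=\aleph_0$, with $\mu=\aleph_1$, and with a sufficiently large $\mu$, respectively. Its hypothesis holds by definition in the first case, and by Theorem~\ref{thm:extension} in the other two.
\end{proof}

\section{Polyadic spaces without models}
\label{sec:sharp}

We now show that neither cardinal in Theorem~\ref{thm:completeness} can be increased.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item There is a category with $\aleph_2$ arrows over which the one-point presheaf is an open polyadic space with no model.
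\item There is a category with $\aleph_3$ arrows, weak pushouts and an initial object $0$, and a Boolean hyperdoctrine $\hD$ over it with at most $\aleph_3$ elements, such that $\hD(0)=2$ and the dual of $\hD$ has no model.
\end{enumerate}
\end{theorem}

In both cases, the objects of the base will be partial witnesses to the vanishing of a cohomology class that does not vanish. A model would assemble them into a total witness.

\paragraph{A non-zero class}
Let $\ell\in\{2,3\}$. We work in the abelian category of \emph{systems}, that is, functors from $\omega_\ell^\op$ to abelian groups. For $x\in F(j)$ and $i\leq j$, we write $x|_i$ for the image of $x$ in $F(i)$. A system is \emph{surjective} if all these restriction maps are. If $\Z$ denotes the constant system, then $\Hom(\Z,-)=\lim$, so $\Ext^r(\Z,-)$ is the derived limit $\lim^r$. We use the following theorem of Mitchell \cite{Mitchell}, for which see also \cite[Thm.~2.5]{VV}: \emph{there is a system $G$ on $\omega_\ell$ with $\lim^{\ell+1}G\neq0$.}

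It is convenient to allow an extra index $-1$, at which every system is zero. For $-1\leq j<\omega_\ell$, let $F^j\subseteq F$ be the subsystem that agrees with $F$ up to $j$ and is zero above $j$. Then $\Hom(\Z^j,F)=F(j)$. Since $\Z^i\subseteq\Z^j$ for $i\leq j$, injective objects are surjective systems, and so are their quotients.

Embed $G$ in an injective object and let $H$ be the quotient. Embed $H$ in an injective object $A$ and put $\Gamma=A/H$. The systems $H$, $A$ and $\Gamma$ are surjective, and
\[\Ext^{\ell-1}(\Z,\Gamma)\cong\Ext^{\ell}(\Z,H)\cong\Ext^{\ell+1}(\Z,G)\neq0.\]
Fix a non-zero class $\xi\in\Ext^{\ell-1}(\Z,\Gamma)$. It is represented by an exact sequence $0\to\Gamma\to E\to\Z\to0$ if $\ell=2$, and $0\to\Gamma\to B\to E\to\Z\to0$ if $\ell=3$. Composing with $A\to\Gamma$, we obtain a complex $T$, namely
\[A\xrightarrow{\iota}E\xrightarrow{\pi}\Z\quad(\ell=2),\qquad\qquad A\xrightarrow{\iota}B\xrightarrow{\partial}E\xrightarrow{\pi}\Z\quad(\ell=3),\]
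in which $\iota$ has kernel $H$ and image $\Gamma$.

\begin{definition}
A \emph{resolution of level $j$} is an exact sequence $R$ of systems that vanish above $j$, of the form
\[0\to A^j\xrightarrow{\iota}N\xrightarrow{\pi}\Z^j\to0\quad(\ell=2),\qquad 0\to A^j\xrightarrow{\iota}M\xrightarrow{\partial}N\xrightarrow{\pi}\Z^j\to0\quad(\ell=3),\]
together with a chain map $\theta\colon R\to T$ that is the inclusion on $A^j$ and on $\Z^j$. We write $\cR_\ell$ for the category of resolutions and chain maps commuting with $\theta$.
\end{definition}

Morphisms do not decrease the level. The zero complex, of level $-1$, is an initial object $0$. There are resolutions of every level $j\geq0$. Indeed, an element $e\in E(j)$ with $\pi e=1$ defines a map $\Z^j\to E$, and we can take $N=A^j\oplus\Z^j$ if $\ell=2$, or $M=A^j$, $N=\Z^j$ and $\partial=0$ if $\ell=3$.

\begin{lemma}\label{lem:bounded}
In a small filtered diagram in $\cR_\ell$, the levels are bounded below $\omega_\ell$.
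\end{lemma}

\begin{proof}
Suppose not. Filtered colimits of systems are exact, so the colimit of the diagram is an exact sequence that begins with $A$ and ends with $\Z$. It has a chain map to $T$ that is the identity at both ends. Hence $\xi$ is the image of its class under $\Ext^{\ell-1}(\Z,A)\to\Ext^{\ell-1}(\Z,\Gamma)$. The first group is zero because $A$ is injective, contradicting $\xi\neq0$.
\end{proof}

\paragraph{Amalgamating resolutions}
For $\ell=2$, the surjectivity of $H$ provides cocones. For $\ell=3$, it provides weak pushouts. In the next two lemmas we consider a span $(f\colon R_0\to R_1,\ g\colon R_0\to R_2)$ of resolutions. We denote their levels by $i$, $j$ and $j'$, and we assume by symmetry that $i\leq j\leq j'$.

\begin{lemma}\label{lem:two}
Every span in $\cR_2$ has a cocone.
\end{lemma}

\begin{proof}
We find $h\colon R_1\to R_2$ with $hf=g$. We may assume that $j\geq0$. Pick $x\in N_1(j)$ with $\pi x=1$, so that $N_1=\iota A^j\oplus\Z^jx$. By the five lemma, $f$ is bijective at the index $i$, so $x|_i=fx_0$ for some $x_0\in N_0(i)$. Moreover, $N_0$ is generated by $\iota A^i$ and $x_0$.

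Pick $x'\in N_2(j)$ with $\pi x'=1$. Then $\theta x'-\theta x\in\Gamma(j)$, so after changing $x'$ by an element of $\iota A(j)$ we have $\theta x'=\theta x$. Now $x'|_i-gx_0$ is killed by $\pi$ and by $\theta$, so it lies in $\iota H(i)$. As $H$ is surjective, a further change by an element of $\iota H(j)$ gives $x'|_i=gx_0$ and preserves $\theta x'$. Define $h$ by $h\iota=\iota$ and $hx=x'$.
\end{proof}

For $R\in\cR_3$, let $\sP(R)$ be the set of morphisms $\rho\colon M\to A$ such that $\rho\iota$ is the inclusion of $A^j$, where $j$ is the level of $R$. Precomposition makes $\sP$ a presheaf. The set $\sP(0)$ is a singleton, and every $\sP(R)$ is non-empty because $A$ is injective.

\begin{lemma}\label{lem:three}
Let $(f,g)$ be a span in $\cR_3$.
\begin{enumerate}
\item If the span has a cocone, then it has a weak pushout.
\item If $\rho_1\in\sP(R_1)$ and $\rho_2\in\sP(R_2)$ satisfy $\rho_1f=\rho_2g$, then there are a cocone $(u,v)$ with vertex $Q$ and an element $\rho\in\sP(Q)$ such that $\rho u=\rho_1$ and $\rho v=\rho_2$.
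\end{enumerate}
\end{lemma}

\begin{proof}
We construct a complex $Q$, show that it is exact except possibly at its first term, and then prove the two statements.

\emph{Construction.} Let $N$ be the quotient of $N_1\oplus N_2$ by the elements $(fn,-gn)$ with $n$ in $N_0$. Let $M$ be the quotient of $M_1\oplus M_2$ by the elements $(fm,-gm)$ with $m$ in $M_0$, and $(\iota a,-\iota a)$ with $a$ in $A^j$. We obtain a complex
\[P=(A^{j'}\to M\to N\to\Z^{j'}),\]
in which $\iota a=[0,\iota a]$ and $\pi[n_1,n_2]=\pi n_1+\pi n_2$. The maps $\theta$ of $R_1$ and $R_2$ add up to a chain map $\theta\colon P\to T$. The evident maps $R_1\to P\leftarrow R_2$ commute with $\theta$ and agree on $R_0$, and every cocone on $(f,g)$ factors through them.

At an index $\alpha\leq i$, the map $\pi$ of $P$ is surjective, and $P$ is exact at $N$ and at $M$. Indeed, suppose that $\pi[n_1,n_2]=0$, and pick $n_0\in N_0(\alpha)$ with $\pi n_0=\pi n_1$. Both components of the representative $(n_1-fn_0,\ n_2+gn_0)$ are killed by $\pi$, so they lie in the image of $\partial$. Next, suppose that $\partial[m_1,m_2]=0$, so that $(\partial m_1,\partial m_2)=(fn_0,-gn_0)$ for some $n_0$. Then $\pi n_0=0$, so $n_0=\partial m_0$. Both components of the representative $(m_1-fm_0,\ m_2+gm_0)$ are killed by $\partial$, so they lie in the image of $\iota$.

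If $i=j$, we put $Q=P$. Suppose that $i<j$. Pick $x_1\in N_1(j)$ and $x_2\in N_2(j)$ with $\pi x_1=\pi x_2=1$, and let $x=[x_1,-x_2]\in N(j)$. As $\pi x=0$, there is $y\in M(i)$ with $\partial y=x|_i$, and there is $b\in B(j)$ with $\partial b=\theta x$. The difference $b|_i-\theta y$ lies in $\Gamma(i)$. Since $\Gamma$ is surjective, we can choose $b$ so that $b|_i=\theta y$.

Let $M_Q$ be the pushout of the inclusion $\Z^i\to\Z^j$ and the map $\Z^i\to M$ given by $y$. In other words, we freely adjoin to $M$ an element $z$ at the index $j$, subject to $z|_i=y$. Setting $\partial z=x$ and $\theta z=b$ defines a complex $Q=(A^{j'}\to M_Q\to N\to\Z^{j'})$ with a chain map to $T$.

\emph{Exactness.} At the indices $\alpha\leq i$, the complex $Q$ coincides with $P$. At the indices $\alpha>j$, it coincides with $R_2$. Let $i<\alpha\leq j$; we omit restrictions to $\alpha$ from the notation. Here $R_0$ vanishes, so $N=N_1\oplus N_2$, and $M_Q$ is the direct sum of $\Z z$ with the pushout of $M_1$ and $M_2$ under $A$. We have
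\[\partial([m_1,m_2]+rz)=(\partial m_1+rx_1,\ \partial m_2-rx_2).\]
If this is zero, then applying $\pi$ to the first component gives $r=0$, so $m_1$ and $m_2$ lie in the image of $\iota$. If $\pi(n_1,n_2)=0$, put $r=\pi n_1$. Then $n_1-rx_1$ and $n_2+rx_2$ lie in the image of $\partial$, and hence so does $(n_1,n_2)$. The map $\pi$ is surjective. We conclude that $Q$ is a resolution of level $j'$, and the vertex of a cocone on $(f,g)$, as soon as its map $\iota$ is injective.

\emph{Proof of (1).} Consider any cocone, with vertex $R'$, and let $h\colon P\to R'$ be the induced map. We extend $h$ to $Q$. If $i<j$, this requires an element $z'\in M'(j)$ such that
\[\partial z'=hx,\qquad\theta z'=b,\qquad z'|_i=hy.\]
The first equation has a solution because $R'$ is exact. For this solution, $\partial(\theta z'-b)=0$, so $\theta z'-b\in\Gamma(j)$. Changing $z'$ by an element of $\iota A(j)$ gives the second equation. Now $z'|_i-hy$ is killed by $\partial$ and by $\theta$, so it lies in $\iota H(i)$. Since $H$ is surjective, changing $z'$ by an element of $\iota H(j)$ gives the third equation and preserves the other two.

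Thus $h$ extends to a chain map $Q\to R'$ commuting with $\theta$. As $\iota$ is injective in $R'$, it is injective in $Q$. So $Q$ is a resolution, and every cocone factors through it.

\emph{Proof of (2).} The formula $\rho[m_1,m_2]=\rho_1m_1+\rho_2m_2$ defines a morphism $M\to A$. If $i<j$, extend it to $M_Q$ by sending $z$ to an element of $A(j)$ that restricts to $\rho y$, which exists because $A$ is surjective. Then $\rho\iota$ is the inclusion of $A^{j'}$. So $\iota$ is injective, $Q$ is a resolution, and $\rho\in\sP(Q)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We first construct the two polyadic spaces, and then show that neither has a model.

For (1), start with one object of $\cR_2$ of each level. In $\omega$ rounds, add the arrow from $0$ to each object and a cocone on each span (Lemma~\ref{lem:two}), and close under identities and composition. This gives a subcategory $\cC$ with $\aleph_2$ arrows in which every span has a cocone. So the one-point presheaf $\sS$ on $\cC$ is an open polyadic space.

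For (2), freely adjoin a terminal object $\infty$ to $\cR_3$, and put $\sP(\infty)=\emptyset$. Every span now has a weak pushout: either it is given by Lemma~\ref{lem:three}(1), or the span has only one cocone, with vertex $\infty$. By Lemma~\ref{lem:three}(2), every weak pushout $(u,v)$ of a span $(f,g)$ has the following property:
\begin{equation}\label{eq:weak-pullback}
\rho_1f=\rho_2g\quad\Longrightarrow\quad\text{there is }\rho\text{ with }\rho u=\rho_1\text{ and }\rho v=\rho_2.
\end{equation}
Start with $\infty$ and one resolution of each level. In $\omega$ rounds, add the arrow from $0$ to each object, a chosen weak pushout of each span, and one factorization through it of each cocone already present, and close under identities and composition. This gives a subcategory $\cC$ with $\aleph_3$ arrows, an initial object, and weak pushouts that satisfy \eqref{eq:weak-pullback}.

The power sets of the sets $\sP(n)$, with inverse images, form a functor from $\cC$ to Boolean algebras. Direct images are left adjoints that satisfy Frob. By \eqref{eq:weak-pullback}, they also satisfy $g\,\exists_f\varphi=\exists_vu\varphi$ for the chosen weak pushouts. Let $\hD$ be the smallest subfunctor closed under the Boolean operations and the maps $\exists_\sigma$. It has at most $\aleph_3$ elements, and it is a Boolean hyperdoctrine by Lemma~\ref{lem:finite}. Let $\sS$ be its dual. Then $\hD(0)=2$ and $\sS(\infty)=\emptyset$.

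In both cases, $\sS(0)$ is a point, and $\sS(R)$ is non-empty for every resolution $R$ in $\cC$. Suppose that $(X,\tau)$ is a model. As $X$ is a filtered colimit of objects of $\cC$, there is an arrow $p\colon0\to X$. The condition on models, applied to $0\to R$, to $p$ and to $U=\sS(R)$, gives an arrow $R\to X$ for every resolution $R$ in $\cC$. In case (2) there is no arrow $\infty\to X$, since $\tau$ would restrict to a point of $\sS(\infty)$. Thus the arrows from objects of $\cC$ to $X$ index a small filtered diagram of resolutions in which every level occurs. This contradicts Lemma~\ref{lem:bounded}.
\end{proof}

\paragraph{Consequences}
The same two examples show that Theorem~\ref{thm:extension}(1) is optimal, both in its hypothesis and in its conclusion.

\begin{corollary}\label{cor:extension-sharp}
For the polyadic space of Theorem~\ref{thm:sharp}(1), some span of $\aleph_1$-small ind-objects does not have interpolation. For that of Theorem~\ref{thm:sharp}(2), some span of $\aleph_2$-small ind-objects does not have interpolation. In particular, weak pushouts do not suffice for the interpolation extension principle.
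\end{corollary}

\begin{proof}
Otherwise Proposition~\ref{prop:step}, with $\mu=\aleph_1$ or $\mu=\aleph_2$, would give a model.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:extension-sharp}, the amalgamation property need not pass from $\cC$ to $\cInd(\cC)$. So the transfer statement in the preprint \cite[Thm.~18]{CC} needs an extra hypothesis, such as the one in Corollary~\ref{cor:finitary}. The failure of transfer was already asserted in \cite[Ex.~6.5]{GM}, but we have not relied on that example. It concerns two $\omega$-chains under a common object of the base, and two such chains can always be amalgamated, by amalgamating alternately with the next term of each.
\end{remark}

Recall that an object of a topos is \emph{quasi-compact} if each of its covers has a finite subcover. It is \emph{coherent} if, in addition, fibre products of quasi-compact objects over it are quasi-compact \cite[VI.1]{SGA4}.

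\begin{corollary}\label{cor:topos}
There is a non-degenerate Grothendieck topos without points that has a generating family of coherent objects, including the terminal object.
\end{corollary}

\begin{proof}
Let $\cC$ and $\sP$ be as in the proof of Theorem~\ref{thm:sharp}(2). Declare a sieve on $n$ in $\cC^\op$ to be covering if it contains finitely many arrows $\sigma\colon n\to m$ of $\cC$ for which the maps $\sP(\sigma)$ are jointly surjective. Such families compose, and they are stable under the chosen weak pushouts by \eqref{eq:weak-pullback}, so this defines a Grothendieck topology. The topos of sheaves is non-degenerate, since $\sP(0)\neq\emptyset$.

The sheafified representables $\tilde n$ generate the topos, and $\tilde0$ is terminal. They are quasi-compact, because every covering sieve contains a finitely generated one. A quasi-compact object over $\tilde a$ is covered by finitely many objects $\tilde b$ whose maps to $\tilde a$ come from arrows $a\to b$. For a span $b\leftarrow a\to c$ with weak pushout $d$, the map $\tilde d\to\tilde b\times_{\tilde a}\tilde c$ is an epimorphism, so its codomain is quasi-compact. Hence $\tilde a$ is coherent.

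By Diaconescu's theorem, a point is an ind-object $X$ of $\cC$ such that $\Hom(-,X)$ sends covering sieves to jointly surjective families. The empty sieve covers $\infty$, and for each resolution $R$ in $\cC$, the arrow $0\to R$ generates a covering sieve. So $X$ receives an arrow from every resolution in $\cC$ and none from $\infty$. As before, this contradicts Lemma~\ref{lem:bounded}.
\end{proof}

\end{document}
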